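\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fra}{\mathfrak a}
\newcommand{\fro}{\mathfrak o}
\newcommand{\fri}{\mathfrak i}
\newcommand{\eps}{\epsilon}
\newcommand{\rme}{\mathrm e}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A Short Proof of the Ballot Asymptotics for the\\ Two-Dimensional Discrete Gaussian Free Field}
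\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gufler and Louidor determined the asymptotic probability that a planar discrete Gaussian free field is negative throughout a long annular domain. We give a short proof of their theorem, in which the only ballot estimate is the reflection formula for a Brownian bridge and a flat barrier. The proof yields a polynomial rate of convergence and needs no regularity of the boundary.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Setup}
This note contains a new proof of the ballot asymptotics of Gufler and Louidor~\cite[Theorem~1.1]{GL}. Their theorem concerns a discrete Gaussian free field (DGFF) between two boundaries of very different sizes. The probability that the field is negative between them behaves like the probability that a Brownian bridge avoids a wall: it is inversely proportional to the number of scales, and each boundary contributes one factor. Estimates of this kind are basic tools in the extreme value theory of the DGFF~\cite{BL,BGL}.

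We keep the notation of~\cite{GL}. For $D\subset\bbZ^2$, let $\partial D$ be the outer vertex boundary and $G_D$ the Green function of simple random walk killed on leaving $D$. If $f$ is defined on a finite subset of $\bbZ^2$, then $\ol f$ is its bounded harmonic extension to $\bbZ^2$. This extension has a limit $\ol f(\infty)$ at infinity~\cite[Proposition~6.6.1]{LL}. The DGFF on a finite set $D$ with boundary values $w\in\bbR^{\partial D}$ is the Gaussian field with mean $\ol w$ and covariance $G_D$. We write $\osc_A f=\sup_Af-\inf_Af$ and
\[
g=2/\pi\,,\qquad m_l=2\sqrt g\,l-\tfrac34\sqrt g\,\log^+l\quad(l\ge0)\,.
\]

For $W\subset\bbR^2$, let $W^-$ be the interior of $W^{\rm c}$, and for $\eta,l\ge0$ put
\[
W^\eta=\{x\in W:{\rm d}(x,W^{\rm c})>\eta\}\,,\qquad
W_l=\{x\in\bbZ^2:{\rm d}(\rme^{-l}x,W^{\rm c})>\rme^{-l}/2\}\,.
\]
Superscripts are applied first, so that $V_k^{-,\zeta}=((V^-)^\zeta)_k$. Finally, $\bbP_{k,v}^{n,u}$ is the law of the DGFF $h$ on $U_n\cap V_k^-$ with boundary values $-m_n+u$ on $\partial U_n$ and $-m_k+v$ on $\partial V_k^-$.

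\subsection{Main results}

\begin{thm}\label{t:main}
Fix $\eps\in(0,1)$ and $\eta,\zeta\in[0,\eps^{-1}]$. Let $U,V$ be open subsets of $\{|x|<\eps^{-1}\}$ such that $U^\eta$ and $V$ contain $\{|x|<\eps\}$. For $n,k\ge0$ there are functions
\[
\cL_n=\cL_{n,\eta,U}:\bbR^{\partial U_n}\to(0,\infty)\,,\qquad
\cR_k=\cR_{k,\zeta,V}:\bbR^{\partial V^-_k}\to(0,\infty)
\]
such that, as $n-k\to\infty$,
\begin{equation}\label{e:main}
\bbP_{k,v}^{n,u}\big(h\le0\text{ on }U_n^\eta\cap V_k^{-,\zeta}\big)
=\Big(2+O\big((n-k)^{-\gamma}\big)\Big)\frac{\cL_n(u)\cR_k(v)}{g(n-k)}
\end{equation}
for all $u,v$ with
\begin{gather}
\max\big\{\ol u(0),\ \ol v(\infty),\ \osc_{U_n^\eta}\ol u,\ \osc_{V_k^{-,\zeta}}\ol v\big\}\le\eps^{-1}\,,\label{e:h1}\\
(1+\ol u(0)^-)(1+\ol v(\infty)^-)\le(n-k)^{1-\eps}\,.\label{e:h2}
\end{gather}
The exponent $\gamma>0$, the implicit constant and the required size of $n-k$ depend only on $\eps$.
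\end{thm}

The constant $2/g$ has a meaning only once the two functionals are normalized. The next statement, which corresponds to the assertions on $\cL_n$ and $\cR_k$ in~\cite[Propositions~1.4 and~1.5]{GL}, provides the normalization.

\begin{prop}\label{p:norm}
The functionals in Theorem~\ref{t:main} can be chosen so that, for $n\ge n_0$, $k\ge0$ and $u,v$ satisfying~\eqref{e:h1}, we have $\cL_n(u)\ge c$, $\cR_k(v)\ge c$ and
\[
\cL_n(u)=\ol u(0)^-+O\big((1+\ol u(0)^-)^{2/3}\big)\,,\qquad
\cR_k(v)=\ol v(\infty)^-+O\big((1+\ol v(\infty)^-)^{2/3}\big)\,.
\]
Here $n_0$, $c>0$ and the implicit constants depend only on $\eps$.
\end{prop}

\noindent{\bf Remarks.}
\begin{enumerate}
\item {\em Comparison with the original statement.} In~\cite{GL} the error term is $o_\eps(1)$. It is also assumed there that $U$ and $V^-$ are connected, and that $\partial U$ and $\partial V$ have finitely many components, each of diameter at least $\eps$. Theorem~\ref{t:main} therefore contains~\cite[Theorem~1.1]{GL}.
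\item {\em Scope.} Under~\eqref{e:h1} and~\eqref{e:h2}, the two results bound the ballot probability above and below by constant multiples of $(1+\ol u(0)^-)(1+\ol v(\infty)^-)/(n-k)$. We do not treat the further results of~\cite{GL}, such as the scaling limits and continuity of the functionals and the upper bound for unrestricted boundary values. No result of~\cite{GL} is used.
\end{enumerate}

\subsection{Proof outline}
The proof in~\cite{GL}, the only earlier one we know of, builds on the concentric decomposition of Biskup and Louidor~\cite{BL}. It reduces the event to one for a random walk with decorations which depend on the walk, and develops a ballot theory for such walks from estimates for curved barriers. This is done once inward and once outward. The two results are then joined at the middle scale, using a separately proved upper bound. We replace all of this by three observations. Write $N=n-k$.

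First, the field is exactly the sum of a Brownian bridge and an \emph{independent} remainder, provided that the bridge is parametrized by harmonic measure. Up to an error $(\log N)^2$, the maximum of the field at each scale is given by the bridge.

Second, we set aside $r=N^\kappa$ scales at each end, for a small $\kappa>0$. At this depth the bridge has moved by about $\sqrt r$, which is much more than $(\log N)^2$. On all remaining scales the barrier can thus be taken \emph{flat}. The reflection formula gives $2/(gN)$ times the product of the distances to the barrier at the two ends. By the FKG inequality, the error $(\log N)^2$ is small relative to the conditional means of these distances, so no estimate on entropic repulsion is needed. A Gaussian shift shows that the two ends are almost independent. The outcome is~\eqref{e:main} with functionals $L^r$ and $R^r$ that depend on $r$.

Third, the ballot probability does not depend on $r$. Using the formula for both $r$ and $2r$ therefore shows that $L^{2r}/L^r=1+O(r^{-1/3})$, and these errors are summable.

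Several ingredients are borrowed. The description of the functionals as an expected distance to the barrier on the event of survival follows~\cite{BL,GL}. So do the uses of FKG on small sets near the boundary and of domain monotonicity for the maximum. The idea of passing to Brownian motion only once a walk is polynomially far from the barrier, and of iterating over scales, is taken from the work of Denisov and Wachtel on random walks in cones~\cite{DW}. Our decomposition is a lattice version of the splitting of the continuum field into radial and lateral parts~\cite{DMS}; Brownian bridges whose duration is an effective resistance appear for free fields on networks in~\cite{LW}. Shifting by a cut-off harmonic function is the usual proof of local absolute continuity for free fields, as in~\cite{MS}. The one substantial external input is the exponential tightness of the maximum of a log-correlated field. It goes back to~\cite{BZ,Ding}, and we use the form due to Acosta~\cite{Acosta}. Tail bounds of this kind are an input in~\cite{GL} as well.

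\subsection*{Paper outline}
Section~\ref{s:bridge} constructs the bridge and compares it with the field. Section~\ref{s:asymp} proves the asymptotics with the functionals $L^r$ and $R^r$. Section~\ref{s:funct} removes the dependence on $r$ and proves the main results. The facts quoted from the literature are stated in Appendix~\ref{s:facts}.

\section{Reduction to a Brownian bridge}\label{s:bridge}
After fixing notation (Subsection~\ref{ss:not}), we decompose the field (Subsection~\ref{ss:dec}) and estimate the maximum of the remainder (Subsection~\ref{ss:max}).

\subsection{General notation}\label{ss:not}
Decreasing $\eps$ only weakens the hypotheses, so we assume $\eps\le1/2$. Put $K=3/\eps$ and $\ell(x)=\log|x|$. Constants $c,C>0$ and the constants in $O(\cdot)$ depend only on $\eps$. Throughout, $N=n-k$ is assumed large in terms of $\eps$.

An \emph{outer datum at scale $n$} is a triple $\fro=(\Lambda,A,u)$, with $\Lambda\subset\bbZ^2$ and $u\in\bbR^{\partial\Lambda}$, such that
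\[
\{\ell<n-K\}\subset A\subset\Lambda\subset\{\ell\le n+K\}\,,\qquad
\osc_A\ol u\le K\,,\qquad a:=-\ol u(0)\ge-K\,.
\]
An \emph{inner datum at scale $k\ge0$} is a triple $\fri=(\Lambda',A',v)$, with $\Lambda'\subset\bbZ^2$ and $v\in\bbR^{\partial\Lambda'}$, such that
\[
\{\ell>k+K\}\subset A'\subset\Lambda'\subset\{\ell\ge k-K\}\,,\qquad
\osc_{A'}\ol v\le K\,,\qquad b:=-\ol v(\infty)\ge-K\,.
\]
Under~\eqref{e:h1}, and for large $n$, the triples $(U_n,U_n^\eta,u)$ and $(V_k^-,V_k^{-,\zeta},v)$ are such data. A datum is \emph{round} if $\Lambda=A=\{\ell<n\}$ and $u$ is constant, respectively $\Lambda'=A'=\{\ell>k\}$ and $v$ is constant.

Let $D=\Lambda\cap\Lambda'$. Then $0\notin D$, and $\partial D$ is the disjoint union of $\partial\Lambda$ and $\partial\Lambda'$. We write $\bbP=\bbP^{\fro,\fri}$ for the law of the DGFF $h$ on $D$ with boundary values $-m_n+u$ and $-m_k+v$. The ballot event is
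\[
\Omega=\{h\le0\text{ on }A\cap A'\}\,.
\]

Let $Z$ be simple random walk, started from $x$ under $P_x$, and let $\fra$ be its potential kernel. We write $\Delta f(x)=\frac14\sum_{y\sim x}(f(y)-f(x))$. For finitely supported $f$ we put
\[
\cE(f)=\langle f,-\Delta f\rangle=\tfrac14\sum_{x\sim y}(f(x)-f(y))^2\,,
\]
where each edge is counted once. We often use that $l\mapsto m_l$ is Lipschitz.

\subsection{The radial decomposition}\label{ss:dec}
Let $\sigma$ be the exit time of $Z$ from $D$, and define
\[
\psi(x)=P_x(Z_\sigma\notin\Lambda')\,,\qquad \tau=1/\cE(\psi)\,,\qquad t(x)=\tau\psi(x)\qquad(x\in\bbZ^2)\,.
\]
Thus $\psi$ is harmonic on $D$, equals $0$ off $\Lambda$, and equals $1$ off $\Lambda'$.

\begin{prop}\label{p:dec}
We have $\tau=gN+O(1)$, and $t(x)=g(n-\ell(x))+O(1)$ on $D$. The field can be realized as
\begin{equation}\label{e:dec}
h(x)=-B(t(x))+Y(x)-m_{\ell(x)}-\theta(x)\,,\qquad x\in D\,,
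\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] $B$ is a Brownian bridge from $a$ to $b$ on $[0,\tau]$.
\item[(ii)] $Y$ is a centered Gaussian field independent of $B$. Its covariance satisfies
\begin{equation}\label{e:Gamma}
\Gamma(x,y)\le g\,\big(\ell(x)\vee\ell(y)\big)-\fra(x-y)+C\,,\qquad x,y\in D\,,
\end{equation}
with equality up to $O(1)$ if $k+K+1\le\ell(y)\le n-K-1$.
\item[(iii)] $\theta$ is deterministic, and $-C\le\theta\le C\log N$ on $A\cap A'$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The time change.} By~\eqref{e:pot}, $\fra=gn+O(1)$ on $\partial\Lambda$ and $\fra=gk+O(1)$ on $\partial\Lambda'$. Taking $y=0$ in~\eqref{e:green} gives $\fra(x)=E_x\fra(Z_\sigma)$, and hence
\begin{equation}\label{e:psi}
N\psi(x)=n-\ell(x)+O(1)\,,\qquad x\in D\,.
\end{equation}
The function $-\Delta\psi$ vanishes off $\partial D$ and has total mass zero. On $\partial\Lambda'$ it is non-negative with mass $\langle\psi,-\Delta\psi\rangle=1/\tau$. On $\partial\Lambda$ it is non-positive with mass $-1/\tau$. Therefore
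\[
1=\psi(0)=\langle\psi,\Delta\fra\rangle=\langle\Delta\psi,\fra\rangle=(gN+O(1))/\tau\,.
\]
This proves the assertions on $\tau$ and $t$.

\emph{Splitting off the bridge.} Let $\Pi(s,s')=s\wedge s'-ss'/\tau$ be the covariance of $B$. We show that
\[
\Gamma(x,y):=G_D(x,y)-\Pi(t(x),t(y))
\]
is positive semidefinite on $D$. For $s\in(0,\tau)$, the set $\{t>s\}$ contains $\partial\Lambda'$ and misses $\partial\Lambda$. So the flux of $t$ through the level $s$ is
\begin{equation}\label{e:flux}
\tfrac14\sum_{x\sim y:\ t(x)\le s<t(y)}\big(t(y)-t(x)\big)=\sum_{y:\,t(y)>s}(-\Delta t)(y)=1\,.
\end{equation}
Given $\rho\in\bbR^D$, put $F(s)=\sum_x\rho(x)\Pi(t(x),s)$. Then $F\circ t$ vanishes off $D$, and
\[
\int_0^\tau F'(s)^2\,{\rm d}s=\langle\rho,F\circ t\rangle=\sum_{x,y}\rho(x)\rho(y)\Pi(t(x),t(y))\,.
\]
On an edge with $t(x)<t(y)$, the Cauchy--Schwarz inequality gives
\[
\big(F(t(y))-F(t(x))\big)^2\le\big(t(y)-t(x)\big)\int_{t(x)}^{t(y)}F'(s)^2\,{\rm d}s\,.
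\]
Summing over edges and using~\eqref{e:flux}, we get $\cE(F\circ t)\le\int_0^\tau F'^2$. As $G_D$ is the inverse of $-\Delta$ on functions vanishing off $D$,
\[
\langle\rho,G_D\rho\rangle\ge2\langle\rho,F\circ t\rangle-\cE(F\circ t)\ge\langle\rho,F\circ t\rangle\,.
\]
Thus $\Gamma$ is a covariance. Take $B$ and $Y$ independent, and choose $\theta$ so that both sides of~\eqref{e:dec} have the same mean. Then they have the same law.

\emph{The covariance.} Let $y\in D$. Then $\fra(z-y)\le gn+C$ for $z\in\partial\Lambda$, and $\fra(z-y)\le g\ell(y)+C$ for $z\in\partial\Lambda'$. By~\eqref{e:green} and~\eqref{e:psi},
\[
G_D(x,y)+\fra(x-y)\le gn-g\psi(x)(n-\ell(y))+C\le gn-gN\psi(x)\psi(y)+C\,.
\]
For $y$ in the range given in (ii), all these bounds are equalities up to $O(1)$. It remains to subtract
\[
\Pi(t(x),t(y))=gN\big(\psi(x)\wedge\psi(y)-\psi(x)\psi(y)\big)+O(1)
\]
and to use~\eqref{e:psi} again.

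\emph{The mean.} Let $x\in A\cap A'$. Since $\ol u=-a+O(1)$ on $A\supset\partial\Lambda'\cup\{x\}$,
\[
E_x\big(u(Z_\sigma);Z_\sigma\in\partial\Lambda\big)=\ol u(x)-E_x\big(\ol u(Z_\sigma);Z_\sigma\in\partial\Lambda'\big)=-(1-\psi(x))a+O(1)\,.
\]
In the same way, $E_x(v(Z_\sigma);Z_\sigma\in\partial\Lambda')=-\psi(x)b+O(1)$. These two terms add up to $-\bbE B(t(x))+O(1)$. With $\psi=\psi(x)$, it follows that
\[
\theta(x)=(1-\psi)m_n+\psi m_k-m_{\ell(x)}+O(1)\,.
\]
By~\eqref{e:psi} we may replace $\ell(x)$ by $l=(1-\psi)n+\psi k$, and we may replace $\log^+s$ by $\log(1+s)$. This gives
\[
\theta(x)=\tfrac34\sqrt g\,\big[\log(1+l)-(1-\psi)\log(1+n)-\psi\log(1+k)\big]+O(1)\,.
\]
The bracket is non-negative by concavity, and it is at most $\log\frac{1+n}{1+k}\le\log(1+N)$.
\end{proof}

\subsection{The maximum at a given scale}\label{ss:max}
We extend $Y$ by zero outside $D$. The \emph{side} of a lattice square $Q$ is $|Q|^{1/2}$. The first lemma holds up to the boundary of $D$.

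\begin{lem}\label{l:square}
Let $j\ge1$, and let $Q\subset\{\ell\le l+j\}$ be a lattice square of side $\rme^l$. Then
\begin{equation}\label{e:square}
\bbP\big(\max\nolimits_QY>m_l+\lambda\big)\le C\rme^{-c\lambda/\sqrt j}\,,\qquad\lambda\ge0\,.
\end{equation}
If $T\subset D$ and $\osc_T\ell\le d$ with $d\ge1$, then
\begin{equation}\label{e:layer}
\bbP\big(\max\nolimits_{x\in T}(Y(x)-m_{\ell(x)})>\lambda\big)\le Cd\,\rme^{-c\lambda}\,,\qquad\lambda\ge0\,.
\end{equation}
\end{lem}

\begin{proof}
Write $[f]$ for the average of $f$ over $Q$. By~\eqref{e:pot}, $[\fra(x-\cdot)]=gl+O(1)$ for $x\in Q$. Let $D'$ be a centered lattice disc of radius $R$, so large that $D\cup Q\subset\{|x|\le R/2\}$. Let $h'$ be the DGFF on $D'$ with zero boundary values. By~\eqref{e:green}, its covariance on $Q$ is $g\log R-\fra(x-y)+O(1)$. So $h'-[h']$ has covariance $gl-\fra(x-y)+O(1)$ on $Q$, and Corollary~\ref{c:max} applies to it.

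As quadratic forms, $\Gamma\le G_D\le G_{D'}$. Hence $h'$ has the law of $Y+Y'$ for an independent centered Gaussian field $Y'$. At the maximizer of $Y$ in $Q$, the field $Y'-[Y']$ is non-negative with conditional probability at least $1/2$. Thus
\[
\bbP\big(\max\nolimits_QY-[Y]>m_l+\lambda\big)\le2\,\bbP\big(\max\nolimits_Qh'-[h']>m_l+\lambda\big)\le C\rme^{-c\lambda}\,.
\]
By~\eqref{e:Gamma}, $\Gamma(x,y)\le g(l+j)-\fra(x-y)+C$ on all of $Q\times Q$, since the right-hand side is non-negative there if $C$ is large. Averaging gives $\Var[Y]\le Cj$, and~\eqref{e:square} follows.

For~\eqref{e:layer}, split $T$ into $O(d)$ sets on which $\osc\ell\le1$. Apply~\eqref{e:square} with $j=1$ to the smallest centered square containing each of them.
\end{proof}

For $k+K+2\le l\le n-K-2$, define the shell $S_l\subset A\cap A'$ and the distance of the field to the barrier on it by
\[
S_l=\{x\in\bbZ^2:|\ell(x)-l|\le1\}\,,\qquad H_l=-\max\nolimits_{S_l}h\,.
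\]
Fix a constant $C_*$ such that $|t(x)-g(n-\ell(x))|\le C_*-g$ on $D$ for all data. Put
\[
I_l=\{s\in[0,\tau]:|s-g(n-l)|\le C_*\}\,,
\]
so that $t(S_l)\subset I_l$.

\begin{lem}\label{l:shell}
If $|a-b|\le N$, then for $l$ as above and $\lambda\ge0$,
\[
\bbP\Big(\sup_{s\in I_l}|H_l-B(s)|>C\log N+\lambda\Big)\le C\rme^{-c\lambda}\,.
\]
\end{lem}

\begin{proof}
By Proposition~\ref{p:dec}, the supremum is at most
\[
\osc_{I_l}B+\big|\max\nolimits_{S_l}Y-m_l\big|+C\log N\,.
\]
The first term has a uniformly Gaussian tail, because $I_l$ has bounded length and $\bbE B$ has bounded slope. The upper tail of $\max_{S_l}Y-m_l$ is bounded by~\eqref{e:layer}. For the lower tail, note that $S_l$ contains a square of side at least $c\rme^l$. On this square $\Gamma(x,y)=gl-\fra(x-y)+O(1)$, so Corollary~\ref{c:max} applies.
\end{proof}

\section{The ballot asymptotics}\label{s:asymp}
We define the functionals $L^r$, $R^r$ and state the asymptotics in terms of them (Subsection~\ref{ss:stat}). We then prove two lower bounds (Subsection~\ref{ss:low}), decouple the ends of the domain (Subsection~\ref{ss:decouple}), and apply the reflection formula (Subsection~\ref{ss:refl}).

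\subsection{Statements}\label{ss:stat}
The two ends of depth $r$, and the events that the field is negative on them, are
\begin{align*}
O_r&=\Lambda\cap\{\ell\ge n-r-1\}\,,& E_r&=\{h\le0\text{ on }A\cap O_r\}\,,\\
O'_r&=\Lambda'\cap\{\ell\le k+r+1\}\,,& E'_r&=\{h\le0\text{ on }A'\cap O'_r\}\,.
\end{align*}
Any polynomial lower bound on the probabilities of these events will suffice.

\begin{lem}\label{l:crude}
There is a constant $C_0\ge1$ such that $\bbP(E_r)\ge r^{-C_0}$ and $\bbP(E'_r)\ge r^{-C_0}$ for all data and all $2\le r\le N/8$.
\end{lem}

Set
\[
M=4C_0+6\,,\qquad\kappa=\eps/(M+1)\,.
\]
From now on $r\ge r_0$, where $r_0$ is a large constant. If $r^M\le n$, let $\bbP^{\fro}_r$ be the law obtained by pairing $\fro$ with the round inner datum at scale $n-r^M$ that has $b=a$. Let $\bbP^{\fri}_r$ be the law obtained by pairing $\fri$ with the round outer datum at scale $k+r^M$ that has $a=b$. The results above apply to these laws with $r^M$ in place of $N$. With
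\[
X_r=H_{n-r}^+\wedge(a^++r)\,,\qquad X'_r=H_{k+r}^+\wedge(b^++r)\,,
\]
we define
\begin{equation}\label{e:LR}
L^r=L^r(\fro)=\bbE^{\fro}_r(X_r;E_r)\,,\qquad R^r=R^r(\fri)=\bbE^{\fri}_r(X'_r;E'_r)\,.
\end{equation}
Each of these depends on one datum only. The goal of this section is the following.

\begin{prop}\label{p:fact}
Suppose that
\begin{equation}\label{e:range}
(1+a^+)(1+b^+)\le N^{1-\eps}\,,\qquad r,r'\in[N^\kappa,2N^\kappa]\,.
\end{equation}
Then
\[
\bbP^{\fro,\fri}(\Omega)=\big(2+O(r^{-1/3})\big)\frac{L^r(\fro)R^{r'}(\fri)}{gN}\,.
\]
\end{prop}

For later use, note that~\eqref{e:range} implies
\begin{equation}\label{e:sizes}
cN^\eps\le r^{M+1}\le CN^\eps\,,\qquad |a-b|\le CN^{1-\eps}\,.
\end{equation}

\subsection{Lower bounds}\label{ss:low}

\begin{proof}[Proof of Lemma~\ref{l:crude}]
Let $\wt B=B-\bbE B$. Since $\bbE B\ge-K$ and $\theta\ge-C$,
\begin{equation}\label{e:upper}
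h(x)\le-\wt B(t(x))+Y(x)-m_{\ell(x)}+C\,,\qquad x\in A\cap A'\,.
\end{equation}
By FKG, it suffices to cover $A\cap O_r$ by $O(\log r)$ sets, on each of which $h\le0$ with probability at least $c$. Call $n-\ell(x)$ the depth of $x$, and let $d_0$ be a large constant.

For $d=2^id_0\le r+1$ with $i\ge0$, consider the points of $A\cap O_r$ with depth in $[d,2d]$. On them, $t\in[gd/2,3gd]\subset[0,\tau/2]$. By Brownian scaling, $\wt B\ge\sqrt d$ on $[gd/2,3gd]$ with probability at least $c$. By~\eqref{e:layer}, $Y-m_\ell+C\le\sqrt d$ at all these points with probability at least $1/2$. The two events are independent, and together they imply $h\le0$ on the set.

It remains to treat the set $T$ of points in $A\cap O_r$ of depth at most $d_0$. Let $j$ be a large constant, chosen after $d_0$. Cover $T$ by $O(\rme^{2j})$ squares $Q$ of side $\rme^l=\lceil\rme^{n-j}\rceil$, each of which meets $T$. On $T$ we have $t\le C$ and $m_\ell\ge m_l+\sqrt g\,j-C$, with $C$ independent of $j$. By~\eqref{e:square}, $Y-m_\ell\le-\sqrt g\,j/2$ on $Q\cap T$ with probability at least $1-C\rme^{-c\sqrt j}\ge1/2$. Independently, $-\wt B(t)+C\le\sqrt g\,j/2$ on $T$ with probability at least $1/2$. So $h\le0$ on $Q\cap T$ with probability at least $1/4$.

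For $E'_r$, use the depth $\ell(x)-k$, reverse the time of $\wt B$, and take squares of side $\lceil\rme^{k-j}\rceil$. The only change occurs if $k<j$. In that case $T$ has boundedly many points, and we cover it by singletons. At each of them $h$ has mean at most $C$ and variance at least $1$, so it is negative with probability at least $c$.
\end{proof}

The next lemma will turn additive errors into relative ones.

\begin{lem}\label{l:fkg}
We have
\[
L^r\ge c\,(a^++\sqrt r)\,\bbP^{\fro}_r(E_r)\ge c\,r^{-C_0-1/2}(a^++r)\,,
\]
and likewise for $R^r$, with $b$ and $\bbP^{\fri}_r(E'_r)$.
\end{lem}

\begin{proof}
Both $X_r$ and $1_{E_r}$ are non-increasing functions of $h$. So FKG gives $L^r\ge\bbE^{\fro}_r(X_r)\,\bbP^{\fro}_r(E_r)$. Under $\bbP^{\fro}_r$, the variable $B(gr)$ is Gaussian with mean $a$ and variance at least $gr/2$. By Lemma~\ref{l:shell}, $|H_{n-r}-B(gr)|\le r^{1/3}$ with probability tending to one as $r\to\infty$. Hence $H_{n-r}\ge a^++c\sqrt r$ with probability at least $c$. This proves the first inequality, and the second follows from Lemma~\ref{l:crude}. The proof for $R^r$ is the same, with $B(\tau-gr)$.
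\end{proof}

\subsection{Decoupling the two ends}\label{ss:decouple}

\begin{lem}\label{l:tv}
Assume~\eqref{e:range}. The law of $(h_{O_r},h_{O'_{r'}})$ under $\bbP^{\fro,\fri}$ is within total variation distance $Cr^{1-M/2}$ of the product of the law of $h_{O_r}$ under $\bbP^{\fro}_r$ and the law of $h_{O'_{r'}}$ under $\bbP^{\fri}_{r'}$.
\end{lem}

\begin{proof}
The two reference laws have the domains
\[
D_1=\Lambda\cap\{\ell>n-r^M\}\,,\qquad D_2=\Lambda'\cap\{\ell<k+r'^M\}\,.
\]
By~\eqref{e:sizes}, these are disjoint and non-adjacent subsets of $D$. By the Gibbs--Markov property, $h=h_i+f_i$ on $D_i$, where $h_1$ has law $\bbP^{\fro}_r$, $h_2$ has law $\bbP^{\fri}_{r'}$, and $h_1$, $h_2$ and $(f_1,f_2)$ are independent. The function $f_1$ is harmonic on $D_1$ and vanishes on $\partial\Lambda$. On the rest $\Sigma$ of $\partial D_1$ it equals $h+m_{n-r^M}+a$. We extend it by zero outside $D_1\cup\partial D_1$.

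Let $x$ satisfy $|\ell(x)-(n-r)|\le3$. By Proposition~\ref{p:dec} for $D_1$, the walk from $x$ leaves $D_1$ through $\Sigma$ with probability at most $Cr^{1-M}$. For $z\in\Sigma$, the same proposition for $D$ and~\eqref{e:sizes} give
\begin{gather*}
|\bbE f_1(z)|\le|a-b|\,t(z)/\tau+C\log N\le C\log N\,,\\
G_D(z,x)\le t(x)+\Gamma(z,x)\le Cr\,.
\end{gather*}
Therefore $|\bbE f_1(x)|\le Cr^{1-M}\log N$. With $\sigma_1$ the exit time from $D_1$, we also get
\[
\Var f_1(x)=G_D(x,x)-G_{D_1}(x,x)=E_xG_D(Z_{\sigma_1},x)\le Cr^{2-M}\,.
\]
Altogether, $\bbE f_1(x)^2\le Cr^{2-M}$.

Let $\chi_1=1\wedge(\ell-(n-r-2))^+$. Then $\chi_1f_1$ is supported in $D_1$ and equals $f_1$ on $O_r$. The function $\chi_1$ varies only along edges whose endpoints satisfy $|\ell-(n-r)|\le3$, and $\sum_{x\sim y}(\chi_1(x)-\chi_1(y))^2\le C$. Expanding the square on each edge gives
\[
\cE(\chi_1f_1)=\langle\chi_1^2f_1,-\Delta f_1\rangle+\tfrac14\sum_{x\sim y}f_1(x)f_1(y)\big(\chi_1(x)-\chi_1(y)\big)^2\,.
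\]
The first term vanishes, because $f_1$ is harmonic on $D_1$. Hence $\bbE\,\cE(\chi_1f_1)\le Cr^{2-M}$.

The same computation gives $\bbE\,\cE(\chi_2f_2)\le Cr^{2-M}$ for $\chi_2=1\wedge(k+r'+2-\ell)^+$. Here $1-\psi$ and $\tau-t$ take the roles of $\psi$ and $t$.

Now condition on $(f_1,f_2)$. By~\eqref{e:shift}, the laws of $(h_1+\chi_1f_1,h_2+\chi_2f_2)$ and $(h_1,h_2)$ are within total variation distance $\cE(\chi_1f_1)^{1/2}+\cE(\chi_2f_2)^{1/2}$. The first pair agrees with $h$ on $O_r$ and $O'_{r'}$. Taking expectations completes the proof.
\end{proof}

\subsection{Reflection - Proof of Proposition~\ref{p:fact}}\label{ss:refl}
Write $X=X_r$, $X'=X'_{r'}$ and $E=E_r\cap E'_{r'}$, and put
\[
\beta=(\log N)^2\,,\qquad s_1=gr+C_*\,,\qquad s_2=g(N-r')-C_*\,.
\]
Let $J$ consist of $k+r'$, $n-r$ and the integers between them. Then
\[
\Omega=E\cap\{H_l\ge0\text{ for all }l\in J\}\,.
\]
The intervals $I_l$, $l\in J$, cover $[s_1,s_2]$, and each of them meets it. Moreover $s_1\in I_{n-r}$ and $s_2\in I_{k+r'}$.

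Let $\cG$ be the event that
\begin{gather*}
|H_l-B(s)|\le\beta\quad\text{for all }l\in J\text{ and }s\in I_l\,,\\
H_{n-r}\le a^++r\,,\qquad H_{k+r'}\le b^++r'\,.
\end{gather*}
By~\eqref{e:sizes}, $B(s_1)$ and $B(s_2)$ have means $a+O(1)$ and $b+O(1)$, and their variances are $O(r)$. So Lemma~\ref{l:shell} and a union bound give
\[
\bbP(\cG^{\rm c})\le CN\rme^{-c\beta}+C\rme^{-cr}\le N^{-3}\,.
\]
On $\cG$ we have the implications
\begin{equation}\label{e:sandwich}
\min_{[s_1,s_2]}B\ge\beta\quad\Longrightarrow\quad H_l\ge0\text{ for all }l\in J\quad\Longrightarrow\quad\min_{[s_1,s_2]}B\ge-\beta\,.
\end{equation}

Let $\cF$ be generated by $Y$ and by the restriction of $B$ to $[0,s_1]\cup[s_2,\tau]$. By the choice of $C_*$, we have $t\le s_1$ on $O_r$ and $t\ge s_2$ on $O'_{r'}$. Hence $E\in\cF$. Given $\cF$, the process $B$ is a Brownian bridge on $[s_1,s_2]$. By the reflection formula~\eqref{e:refl},
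\[
\bbP\Big(\min_{[s_1,s_2]}B\ge\mp\beta\,\Big|\,\cF\Big)=q\big((B(s_1)\pm\beta)^+(B(s_2)\pm\beta)^+\big)\,,
\]
where $q(z)=1-\exp(-2z/(s_2-s_1))$. On $\cG\cap E$ we have $X=H_{n-r}$ and $X'=H_{k+r'}$, and these are within $\beta$ of $B(s_1)$ and $B(s_2)$. Together with~\eqref{e:sandwich}, this yields
\begin{equation}\label{e:two}
\bbE\big(q(\xi_-);E\big)-2N^{-3}\le\bbP(\Omega)\le\bbE\big(q(\xi_+);E\big)+2N^{-3}\,,
\end{equation}
where $\xi_\pm=(X\pm2\beta)^+(X'\pm2\beta)^+$.

Put $\Xi=(a^++r)(b^++r)$. By~\eqref{e:range} and~\eqref{e:sizes},
\[
\xi_\pm\le C\,\Xi\le Cr^2N^{1-\eps}\le CN/r\,,\qquad s_2-s_1=gN\big(1+O(1/r)\big)\,.
\]
Therefore
\begin{equation}\label{e:lin}
q(\xi_\pm)=\big(2+O(1/r)\big)\frac{\xi_\pm}{gN}\,.
\end{equation}
By Lemma~\ref{l:tv},
\[
\bbE(\xi_\pm;E)=\bbE^{\fro}_r\big((X\pm2\beta)^+;E_r\big)\;\bbE^{\fri}_{r'}\big((X'\pm2\beta)^+;E'_{r'}\big)+O\big(r^{1-M/2}\,\Xi\big)\,.
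\]
The first factor differs from $L^r$ by at most $2\beta\,\bbP^{\fro}_r(E_r)$. By Lemma~\ref{l:fkg}, this is at most $C\beta r^{-1/2}L^r\le Cr^{-1/3}L^r$. The second factor is treated in the same way.

Lemma~\ref{l:fkg} also gives $L^rR^{r'}\ge c\,r^{-2C_0-1}\,\Xi$. Since $1-M/2=-2C_0-2$, the error term in the last display is $O(L^rR^{r'}/r)$. Hence
\[
\bbE(\xi_\pm;E)=\big(1+O(r^{-1/3})\big)L^rR^{r'}\,.
\]
The same lower bound and~\eqref{e:sizes} show that $N^{-3}=O(L^rR^{r'}/(rN))$. Inserting these estimates and~\eqref{e:lin} into~\eqref{e:two} proves the proposition.\qed

\section{The ballot functionals}\label{s:funct}
We show that $L^r$ and $R^r$ stabilize as $r$ grows (Subsection~\ref{ss:stab}), and then deduce the main results (Subsection~\ref{ss:proofs}).

\subsection{Dependence on the depth}\label{ss:stab}

\begin{lem}\label{l:chain}
Let $r_0\le r\le r'$. If $1+a^+\le r^{(1-\eps)/\kappa}$ and $r'\le n^\kappa$, then
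\[
L^{r'}=\big(1+O(r^{-1/3})\big)L^r\,.
\]
If $1+b^+\le r^{(1-\eps)/\kappa}$, then $R^{r'}=(1+O(r^{-1/3}))R^r$. In particular, $R^\infty=\lim_{r\to\infty}R^r$ exists in $(0,\infty)$ for every inner datum.
\end{lem}

\begin{proof}
Suppose first that $r'\le2r$, and put $N=r^{1/\kappa}\le n$. Pair $\fro$ with the round inner datum at scale $n-N$ that has $b=0$. Apply Proposition~\ref{p:fact} with the depths $(r,r)$ and with the depths $(r',r)$. The probability and the inner factor are the same in both formulas, so dividing one by the other gives the claim.

For general $r'$, pass from $r$ to $r'$ by repeated doubling. The errors are summable, since $\sum_{i\ge0}(2^ir)^{-1/3}\le Cr^{-1/3}$.

For $R^r$, pair $\fri$ with the round outer datum at scale $k+N$ that has $a=0$. This is possible for every $N$, so $r'$ is unrestricted.
\end{proof}

\subsection{Proofs of the main results}\label{ss:proofs}
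We define
\[
\cL_n(u)=L^{n^\kappa}(U_n,U_n^\eta,u)\,,\qquad\cR_k(v)=R^\infty(V_k^-,V_k^{-,\zeta},v)\,.
\]
If the triple is not a datum, or in the case of $\cL_n$ if $n^\kappa<r_0$, we set the functional equal to $1$. Both functionals are then positive and finite.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $r=r'=N^\kappa\le n^\kappa$. Since $a^+=\ol u(0)^-$ and $b^+=\ol v(\infty)^-$, condition~\eqref{e:h2} gives~\eqref{e:range}. It also gives the hypotheses of Lemma~\ref{l:chain}, because $r^{(1-\eps)/\kappa}=N^{1-\eps}$. So the ratios $L^r/\cL_n(u)$ and $R^r/\cR_k(v)$ are both $1+O(r^{-1/3})$. Proposition~\ref{p:fact} now yields~\eqref{e:main} with $\gamma=\kappa/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:norm}]
Let $n_0=r_0^{1/\kappa}$, and note that $(1-\eps)/\kappa\ge2$.

Suppose that $a\le r_0$. By Lemma~\ref{l:chain}, $\cL_n(u)$ is within a factor $2$ of $L^{r_0}$. By Lemma~\ref{l:fkg} and~\eqref{e:LR}, $c\le L^{r_0}\le2r_0$. This proves both claims in this case.

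Suppose that $a>r_0$, and let $r=a\wedge n^\kappa$. Then $\cL_n(u)=(1+O(a^{-1/3}))L^r$, by Lemma~\ref{l:chain} if $r=a$ and by definition otherwise. Under $\bbP^{\fro}_r$ we have $B=a+\wt B$, so Lemma~\ref{l:shell} gives
\[
L^r\le\bbE^{\fro}_r|H_{n-r}|\le a+C\sqrt r\le a+C\sqrt a\,.
\]
For the lower bound, note that $t\le Ca$ on $O_r$. By~\eqref{e:dec}, \eqref{e:layer} and the Gaussian tail of the supremum of $|\wt B|$ up to time $Ca$, we have $h\le-a+a^{2/3}$ on $A\cap O_r$ with probability at least $1-Ca\exp(-ca^{1/3})$. On this event $E_r$ occurs and $X_r\ge a-a^{2/3}$. Hence $\cL_n(u)=a+O(a^{2/3})$, which is at least $a/2$ if $r_0$ is large.

The proof for $\cR_k$ is the same, with $r=b\vee r_0$.
\end{proof}

\appendix
\section{General facts}\label{s:facts}

\subsection{Discrete harmonic analysis and Gaussian fields}
The potential kernel satisfies
\begin{equation}\label{e:pot}
\Delta\fra=1_{\{0\}}\,,\qquad\fra(x)=g\log(|x|\vee1)+O(1)\,,
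\end{equation}
see~\cite[Section~4.4]{LL}. For finite $D$ with exit time $\sigma$, and $x,y\in\bbZ^2$, we have~\cite[Proposition~4.6.2]{LL}
\begin{equation}\label{e:green}
G_D(x,y)=E_x\fra(Z_\sigma-y)-\fra(x-y)\,.
\end{equation}

The \emph{Gibbs--Markov property}~\cite[Lemma~3.1]{Biskup} states that, for $D\subset D'$, a DGFF on $D'$ conditioned on its values outside $D$ is a DGFF on $D$ with these boundary values. In particular, $G_D\le G_{D'}$ as quadratic forms.

The \emph{FKG inequality} for Gaussian vectors~\cite{Pitt} states that if all covariances are non-negative, then any two bounded non-increasing functions of the vector are non-negatively correlated. It applies to the DGFF.

A DGFF $h$ on $D$ with mean $\mu$ has density proportional to $\exp(-\frac12\cE(h-\mu))$. For $f$ supported in $D$, the total variation distance between the laws of $h$ and $h+f$ is therefore that between two unit normal laws whose means differ by $\cE(f)^{1/2}$. Thus
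\begin{equation}\label{e:shift}
{\rm d}_{\rm TV}(h,h+f)\le\cE(f)^{1/2}\,.
\end{equation}

By the reflection principle, a Brownian bridge $B$ from $x$ to $y$ of duration $s$ satisfies
\begin{equation}\label{e:refl}
\bbP(\min B\ge0)=1-\exp(-2x^+y^+/s)\,.
\end{equation}

\subsection{Extreme value theory}

\begin{thm}[{\cite[Theorem~1.1]{Acosta}}, for $d=2$]\label{t:acosta}
Let $\phi$ be a continuous centered Gaussian field on $[0,1]^2$ such that
\begin{gather*}
\big|\Cov(\phi(x),\phi(y))+\log(\delta\vee|x-y|)\big|\le C_1\quad\text{for all }x,y\,,\\
\bbE(\phi(x)-\phi(y))^2\le C_1|x-y|/\delta\quad\text{if }|x-y|\le\delta\,.
\end{gather*}
There are $c,C>0$, depending only on $C_1$, such that for all small enough $\delta>0$ and all $\lambda\ge0$,
\[
\bbP\Big(\big|\max\phi-2\log\tfrac1\delta+\tfrac34\log\log\tfrac1\delta\big|\ge\lambda\Big)\le C\rme^{-c\lambda}\,.
\]
\end{thm}

\begin{cor}\label{c:max}
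Let $\xi$ be a centered Gaussian field on a lattice square $Q$ of side $\rme^l$, with
\[
|\Cov(\xi(x),\xi(y))-gl+\fra(x-y)|\le C_1\,,\qquad x,y\in Q\,.
\]
Then $\bbP(|\max_Q\xi-m_l|>\lambda)\le C\rme^{-c\lambda}$ for $\lambda\ge0$, where $c,C$ depend only on $C_1$.
\end{cor}

\begin{proof}
For bounded $l$, use a union bound. Otherwise, map $Q$ onto the grid of mesh $\delta=(\rme^l-1)^{-1}$ in $[0,1]^2$, and interpolate $\xi/\sqrt g$ bilinearly in each cell. This does not change the maximum. The covariance of the interpolated field is an average of covariances between corners of cells, so the first hypothesis of Theorem~\ref{t:acosta} follows from~\eqref{e:pot}. The second holds because increments of $\xi$ along edges have bounded variance.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Acosta} J.~Acosta. Tightness of the recentered maximum of log-correlated Gaussian fields. \emph{Electron. J. Probab.} 19, no.~90, 2014. arXiv:1311.2000.

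\bibitem{Biskup} M.~Biskup. Extrema of the two-dimensional discrete Gaussian free field. In \emph{Random Graphs, Phase Transitions, and the Gaussian Free Field}. Springer, 2020. arXiv:1712.09972.

\bibitem{BGL} M.~Biskup, S.~Gufler and O.~Louidor. Near-maxima of the two-dimensional discrete Gaussian free field. arXiv:2010.13939.

\bibitem{BL} M.~Biskup and O.~Louidor. Full extremal process, cluster law and freezing for the two-dimensional discrete Gaussian free field. \emph{Adv. Math.} 330:589--687, 2018.

\bibitem{BZ} M.~Bramson and O.~Zeitouni. Tightness of the recentered maximum of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.} 65:1--20, 2012.

\bibitem{DW} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Ann. Probab.} 43:992--1044, 2015.

\bibitem{Ding} J.~Ding. Exponential and double exponential tails for maximum of two-dimensional discrete Gaussian free field. \emph{Probab. Theory Related Fields} 157:285--299, 2013.

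\bibitem{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.

\bibitem{GL} S.~Gufler and O.~Louidor. Ballot theorems for the two-dimensional discrete Gaussian free field. \emph{J. Stat. Phys.} 189, article~13, 2022. Statements are numbered as in arXiv:2012.11467.

\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LW} T.~Lupu and W.~Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. \emph{Probab. Theory Related Fields} 171:775--818, 2018.

\bibitem{MS} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164:553--705, 2016.

\bibitem{Pitt} L.~D.~Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.} 10:496--499, 1982.

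\end{thebibliography}
\end{document}
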